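\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\ML{\mathcal{ML}}
\def\PML{\mathbb P\mathcal{ML}}
\def\Mod{\mathrm{Mod}}
\def\T{\mathcal T}
\def\A{\mathcal A}
\def\d{\mathrm d}

\begin{document}
\title{\textbf{Uniform convergence on limit sets in the mapping class group}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every nonelementary cubulated hyperbolic group embeds in a mapping class group so as to act as a uniform convergence group on its limit set. In every genus, there are closed surface subgroups that act in this way on a circle. We also characterize convex cocompactness using the limit set in place of its zero locus, and confirm an expectation of Kent and Leininger about groups generated by two large powers.
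\end{abstract}

\section{Introduction}

Let $S$ be a closed orientable surface of genus at least two. A convex cocompact subgroup $G<\Mod(S)$, in the sense of Farb and Mosher \cite{FM}, is hyperbolic, and its limit set $\Lambda_G\subset\PML(S)$ is an equivariant copy of $\partial G$. So $G$ acts on $\Lambda_G$ as a \emph{uniform convergence group}: the action on distinct triples is properly discontinuous and cocompact. For Kleinian groups this property characterizes convex cocompactness. Kent and Leininger determined what becomes of that characterization in $\Mod(S)$.

\begin{theorem}[Kent--Leininger \cite{KL}]\label{KLthm}
A nonelementary $G<\Mod(S)$ is convex cocompact exactly when it is a uniform convergence group on the zero locus $Z\Lambda_G$. On the other hand, some irreducible free subgroups of rank two are uniform convergence groups on their limit sets without being convex cocompact.
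\end{theorem}

We strengthen both halves of this theorem. A uniform convergence group is hyperbolic, by Bowditch \cite{Bow}, and one may ask which hyperbolic groups occur in the second half. To our knowledge, all previous examples, convex cocompact or not, are virtually free. Call a group \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex.

\begin{theorem}\label{cubulated}
Let $G$ be a cubulated hyperbolic group that is not virtually cyclic. For some $S$, the group $G$ embeds as an irreducible subgroup of $\Mod(S)$ with an equivariant homeomorphism
\[\partial G\to\Lambda_G,\]
and so acts on $\Lambda_G$ as a uniform convergence group. Distinct points of $\Lambda_G$ have positive intersection number. If $G$ is not virtually free, then the subgroup is not convex cocompact.
\end{theorem}

There is no need to pass to a subgroup of finite index, and torsion is allowed. The theorem applies to all closed hyperbolic $3$--manifold groups, and to cocompact arithmetic lattices of simplest type in $\mathrm{SO}(n,1)$; see \cite{BW}. Thus spheres of every positive dimension occur. For circles we can prescribe the surface.

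\begin{theorem}\label{circles}
For every $S$, there is an irreducible closed surface subgroup of $\Mod(S)$ that is not convex cocompact, whose limit set is a circle, and that acts on this circle as a uniform convergence group.
\end{theorem}

Bridson \cite{Bri} embedded virtually special groups in mapping class groups, and Clay, Leininger, and Mangahas \cite{CLM} found surface subgroups whose orbits in Teichm\"uller space $\T(S)$ are quasi-isometrically embedded. What is new above is the boundary map. It does not come from an ambient right-angled Artin group; for the failure of boundary maps there, see Mousley \cite{Mou}. The closest analogue is the theorem of Douba, Fl\'echelles, Weisman, and Zhu \cite{DFWZ} that cubulated hyperbolic groups admit Anosov representations.

The free groups of Theorem \ref{KLthm} are generated by carefully chosen elements. A remark in Section 5.2 of \cite{KL} suggests that large powers should suffice, and they do.

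\begin{theorem}\label{powers}
Let $f$ be pseudo-Anosov, and let $h$ be reducible with exactly one pseudo-Anosov component. For all large $n$, the group $G=\langle f^n,h^n\rangle$ is free of rank two, and there is an equivariant homeomorphism $\partial G\to\Lambda_G$. Every element not conjugate to a power of $h^n$ is pseudo-Anosov.
\end{theorem}

All of these examples contain reducible elements of infinite order. Our last theorem shows that, with one possible exception, nothing else separates uniform convergence from convex cocompactness.

\begin{theorem}\label{dichotomy}
Suppose a nonelementary irreducible subgroup $G<\Mod(S)$ acts on $\Lambda_G$ as a uniform convergence group. Then one of the following holds.
\begin{enumerate}
\item Distinct points of $\Lambda_G$ have positive intersection number, $G$ is undistorted in $\Mod(S)$, and its orbit maps to $\T(S)$ are quasi-isometric embeddings.
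\item Two distinct points of $\Lambda_G$ have the same support, and some minimal component of this support is not uniquely ergodic. If $G$ is purely pseudo-Anosov, the support is filling.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{char}
A nonelementary $G<\Mod(S)$ is convex cocompact if and only if it is purely pseudo-Anosov, it acts on $\Lambda_G$ as a uniform convergence group, and no filling lamination supports two distinct points of $\Lambda_G$.
\end{corollary}

In \cite{KL}, the zero locus serves to make every limit point filling and uniquely ergodic. The corollary assumes neither property. We have not been able to rule out the second alternative of Theorem \ref{dichotomy}, and so we do not know whether the last hypothesis of the corollary can be dropped. If it cannot, then there is a finitely generated purely pseudo-Anosov group that is not convex cocompact, answering a question of \cite{FM}.

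\subsection{Outline of the paper}

Theorem \ref{dichotomy} is proved in Section \ref{ccsection}. The pairs of disjoint limit points form a closed invariant set, and recurrence in this set lets us compare the two members of a pair.

Section \ref{cubesection} contains Theorems \ref{cubulated} and \ref{circles}. We label the edges of a cube complex by Dehn twists. Hyperbolicity prevents two long sequences of twists from commuting with each other, and this forces every geodesic ray to converge to an ergodic lamination. Theorem \ref{powers} is proved in Section \ref{powersection} by ping-pong.

\subsection{Notation and background}

The limit set of a nonelementary irreducible group is the closure of the fixed points of its pseudo-Anosov elements \cite{MP}. A \emph{curve} is an isotopy class of essential simple closed curves, and $\alpha$ \emph{crosses} $\beta$ if $i(\alpha,\beta)>0$.

We regard measured laminations and weighted sums of curves as geodesic currents \cite{Bon}. The form $i$ is continuous and bilinear, the space of projective currents is compact, and $\ML(S)$ consists of the currents with zero self-intersection. Fix a sum $\Theta$ of curves that fill $S$, and set $\ell(\alpha)=i(\Theta,\alpha)$. By compactness there is a $C_0$ with
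\begin{equation}\label{basic}
i(\alpha,\beta)\le C_0\, i(g\Theta,\alpha)\,i(g\Theta,\beta)
\end{equation}
for all currents $\alpha,\beta$ and all $g\in\Mod(S)$. If $\theta_1,\theta_2$ are distinct fixed points of pseudo-Anosov elements, then compactness also shows that $i(\theta_1+\theta_2,\cdot)$ and $\ell$ agree up to a bounded factor. The function $\|g\|=\ell(g\Theta)=\|g^{-1}\|$ is proper on $\Mod(S)$.

A measured lamination is a finite sum of projectively distinct \emph{ergodic components}. We need the following fact from \cite{Wal}; see also \cite{LM}.

\begin{theorem}[Lenzhen--Masur, Walsh]\label{walsh}
If $\alpha,\beta\in\ML(S)$ and $i(\alpha,\gamma)\le C\,i(\beta,\gamma)$ for all curves $\gamma$, then $\alpha$ is a nonnegative combination of the ergodic components of $\beta$.
\end{theorem}

Let $T_c$ be the Dehn twist in $c$, and let $\d_c(\alpha,\beta)$ be the diameter of the union of the projections of $\alpha$ and $\beta$ to the annulus about $c$ \cite{MM}. We have $\d_c(\alpha,T_c^n\alpha)\ge|n|$, and $\d_c(\alpha,\beta)\le2$ for disjoint curves crossing $c$. By Behrstock \cite{Beh}, there is a $B\geq 3$ such that, for crossing curves $c,e$ and a curve $\gamma$ crossing $e$,
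\begin{equation}\label{behrstock}
\d_e(c,\gamma)\ge B\quad\Longrightarrow\quad \gamma\text{ crosses }c\ \text{ and }\ \d_c(e,\gamma)\le B.
\end{equation}
Finally, there is a universal $k_0$ such that, for $\alpha,\beta\in\ML(S)$,
\begin{align}
i(T_c^n\alpha,\beta)&\le i(\alpha,\beta)+|n|\,i(\alpha,c)\,i(\beta,c),\label{upper}\\
i(\alpha,\beta)&\ge(\d_c(\alpha,\beta)-k_0)\,i(\alpha,c)\,i(\beta,c),\label{lower}
\end{align}
the latter when both cross $c$. For the first inequality see \cite{FLP}. For the second, a leaf of $\alpha$ and a leaf of $\beta$ that cross the core of the annular cover meet $\d_c(\alpha,\beta)-O(1)$ times there. A leaf winds at most half a turn on each side of the standard collar. So all but boundedly many of these intersections lie in the collar, which embeds in $S$.

\section{Convex cocompactness and the limit set}\label{ccsection}

In this section $G$ is as in Theorem \ref{dichotomy}. By \cite{Bow}, it is hyperbolic and there is an equivariant homeomorphism $\xi:\partial G\to\Lambda_G$. We represent $\xi(x)$ by the lamination with $\ell(\xi(x))=1$. Recall that if $g_n\to x$ and $g_n^{-1}\to y$, then $g_nz\to x$ for all $z\in\partial G-\{y\}$.

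\begin{proposition}\label{qi}
If distinct points of $\Lambda_G$ cross, then the first alternative of Theorem \ref{dichotomy} holds.
\end{proposition}

\begin{proof}
We claim that there is an $\epsilon>0$ with $i(g\Theta,h\Theta)\ge\epsilon\|g\|\|h\|$ whenever the identity lies on a geodesic from $g$ to $h$ in the Cayley graph. Suppose instead that the ratio tends to zero for pairs $g_n,h_n$. Since each $g\Theta$ fills, neither sequence has a constant subsequence. So we may assume that $g_n\to x$ and $h_n\to y\ne x$, and that $g_n^{-1}$ and $h_n^{-1}$ converge.

Choose distinct pseudo-Anosov fixed points $\theta_1,\theta_2\in\Lambda_G$ that avoid the images of these last two limits. Replacing $\Theta$ by $\theta=\theta_1+\theta_2$ changes the ratio by a bounded factor. But $g_n\theta\to\xi(x)$ and $h_n\theta\to\xi(y)$ projectively, so the new ratio tends to $i(\xi(x),\xi(y))>0$. This proves the claim.

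Thus $\|gh\|\ge\epsilon\|g\|\|h\|$ whenever word lengths satisfy $|gh|=|g|+|h|$. Choose $R$ so that $\epsilon\|g\|\ge2$ when $|g|\ge R$. Cutting a geodesic into pieces gives $\epsilon\|g\|\ge2^{\lfloor|g|/R\rfloor}$ for $|g|\ge R$. For $X\in\T(S)$, Wolpert's inequality gives $\|g\|\le Ce^{2\d_\T(X,gX)}$, and $\d_\T(X,gX)$ is at most a multiple of the word length of $g$ in $\Mod(S)$. Both conclusions follow.
\end{proof}

\begin{proposition}\label{supports}
If two distinct points of $\Lambda_G$ do not cross, then the second alternative of Theorem \ref{dichotomy} holds.
\end{proposition}

\begin{proof}
Replace $G$ by the kernel of its action on $H_1(S;\mathbb Z/3)$, which has the same limit set. Now $G$ is torsion free, and an element that preserves a multicurve preserves each of its components and complementary components \cite{Iva}.

The set of pairs $(y,x)$ with $x\neq y$ and $i(\xi(y),\xi(x))=0$ is closed and invariant in the space of distinct pairs in $\partial G$. It plays the role of Mitra's ending lamination \cite{Mit}. Since $G$ is cocompact on distinct pairs, this set contains a minimal nonempty closed invariant subset $L$.

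\medskip\noindent\textbf{Step 1.} \emph{Finding a recurrent pair.}
For $\omega=(y,x)\in L$, the sum $\xi(x)+\xi(y)$ is a measured lamination. Let $Y(\omega)$ consist of its closed leaves and the subsurfaces filled by its other minimal components. For such a collection $Y$, let $\ML(Y)$ be the closed subset of $\ML(S)$ consisting of sums of weighted curves of $Y$ and nonperipheral laminations in the subsurfaces of $Y$.

There are countably many collections. By Baire's theorem, some level set $\{Y(\omega)=Y\}$ is dense in a nonempty open set $U\subset L$. All pairs in $U$ then have their sum in $\ML(Y)$. Fix $\omega=(y,x)\in U$ with $Y(\omega)=Y$, and write $\mu=\xi(x)$ and $\nu=\xi(y)$.

Let $k_m\to x$ along a geodesic from $y$ to $x$. After passing to a subsequence, $k_m^{-1}\omega\to\omega'\in L$. By minimality, $h_n\omega'\to\omega$ for some $h_n\in G$. If $m(n)$ grows quickly enough, then $g_n=k_{m(n)}h_n^{-1}$ satisfies
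\[g_n\to x\quad\text{and}\quad g_n^{-1}\omega\to\omega.\]
As $g_n^{-1}y\to y$ and $y\ne x$, we also have $g_n^{-1}\to y$.

For large $n$, the pair $g_n^{-1}\omega$ lies in $U$, so each subsurface of $g_n^{-1}Y$ lies in a subsurface of $Y$. The maximal number of disjoint nonperipheral curves in the subsurfaces is the same for both collections, and passing to proper subsurfaces would lower it. So the subsurfaces agree. The closed leaves of $g_n^{-1}\omega$ must then be curves of $Y$, and hence $g_nY=Y$. Thus $g_n$ preserves each member of $Y$. In particular, $Y=\{S\}$ if $G$ is purely pseudo-Anosov.

\medskip\noindent\textbf{Step 2.} \emph{Taking limits.}
Choose distinct pseudo-Anosov fixed points $\theta_1,\theta_2$ in $\Lambda_G-\{\mu,\nu\}$. By \eqref{basic} and a diagonal argument, we may assume that the possibly zero limits
\[P\alpha=\lim g_n\alpha/\|g_n\|\quad\text{and}\quad Q\alpha=\lim g_n^{-1}\alpha/\|g_n\|\]
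exist whenever $\alpha$ is a curve, $\theta_1$, or $\theta_2$. They satisfy
\begin{equation}\label{adjoint}
i(P\alpha,\beta)=i(\alpha,Q\beta).
\end{equation}
Each $P\theta_j$ is a multiple of $\mu$, and each $Q\theta_j$ is a multiple of $\nu$. Since $i(\alpha,\cdot)$ is bounded by a multiple of $i(\theta_1+\theta_2,\cdot)$, Theorem \ref{walsh} shows that $P\alpha$ is supported in the support of $\mu$, and $Q\alpha$ in that of $\nu$.

As $\|g_n\|$ is comparable to $\ell(g_n(\theta_1+\theta_2))$, some $\theta\in\{\theta_1,\theta_2\}$ has $P\theta\ne0$. Then $i(\theta,Q\theta)=i(P\theta,\theta)>0$. So $P\theta$ and $Q\theta$ are positive multiples of $\mu$ and $\nu$.

\medskip\noindent\textbf{Step 3.} \emph{Comparing $P\theta$ with $Q\theta$.}
Let $c$ be a curve of $Y$. The lamination $g_n\theta$ crosses a thin collar of $c$ with total mass $i(\theta,c)$, and each arc winds $\d_c(\theta,g_n\theta)+O(1)$ times. So $c$ has weight
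\[i(\theta,c)\lim\d_c(\theta,g_n\theta)/\|g_n\|\]
in $P\theta$. Since $\d_c(\theta,g_n\theta)=\d_c(g_n^{-1}\theta,\theta)$, it has the same weight in $Q\theta$.

Now let $W$ be a subsurface of $Y$, filled by the minimal component $\lambda$. A nonperipheral curve $\delta\subset W$ crosses $\lambda$. Since $g_nW=W$, both $P\delta$ and $Q\delta$ are measures on $\lambda$, possibly zero. If $\mu$ contains $\lambda$, then $i(\theta,Q\delta)=i(P\theta,\delta)>0$, and so $\nu$ contains $\lambda$. The converse is symmetric. Therefore $\mu$ and $\nu$ have the same support.

If $\lambda$ is uniquely ergodic, then $i(P\delta,\delta)=i(\delta,Q\delta)$ forces $P\delta=Q\delta$. By \eqref{adjoint},
\[i(P\theta,\delta)=i(\theta,Q\delta)=i(\theta,P\delta)=i(Q\theta,\delta),\]
and so $P\theta$ and $Q\theta$ agree on $\lambda$. If this happened for every $W$, we would have $P\theta=Q\theta$, contradicting $\mu\ne\nu$.
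\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy} and Corollary \ref{char}]
The two propositions prove the theorem. Convex cocompact groups have the three properties in the corollary, by \cite{FM}. Conversely, a nonelementary group with these properties is irreducible and does not satisfy the second alternative. It is therefore finitely generated, undistorted, and purely pseudo-Anosov. Such groups are convex cocompact by Bestvina, Bromberg, Kent, and Leininger \cite{BBKL}.
\end{proof}

\section{Examples I: cubulated groups}\label{cubesection}

\subsection{Words in Dehn twists}

A \emph{twist system} is a finite filling collection $\A$ of distinct curves in which every $c$ has a \emph{partner} $c^*$. This is a curve, not necessarily in $\A$, that crosses $c$ and misses every curve of $\A-\{c\}$ that misses $c$. Partners keep products of twists disjoint from $c$ from twisting about $c$. From now on, $\Theta$ is the sum of the curves of $\A$.

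We consider words $s_1\cdots s_n$ in letters $s_j=T_{c_j}^{\pm N}$, where $c_j\in\A$. Let $\prec$ be the partial order on indices generated by declaring $j\prec l$ when $j<l$ and $c_j$ crosses $c_l$. The word is \emph{reduced} if any two letters with the same curve $c$ are separated by a letter whose curve crosses $c$. Such letters are then comparable. The word is \emph{$D$--thin} if, given any two chains of $D$ indices, some index of the first is comparable to some index of the second. Set
\[g_j=s_1\cdots s_j,\qquad a_j=g_jc_j,\qquad \ell_j(\alpha)=i(g_j\Theta,\alpha),\qquad I(m,n)=\ell_m(g_n\Theta).\]

The first lemma is a version of the ping-pong arguments in \cite{CLM,Kob,Run}.

\begin{lemma}\label{pingpong}
There is a $K$ such that the following holds for all large $N$ and all reduced words. A component of $g_m\Theta$ that crosses $a_j$ is within $\d_{a_j}$--distance $K$ of $g_{j-1}c_j^*$ if $m<j$, and of $g_jc_j^*$ if $m\ge j$.
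\end{lemma}

\begin{proof}
Let $K_0$ bound $\d_c(\alpha,\beta)$ for $c\in\A$ and $\alpha,\beta\in\A\cup\{c^*\}$ crossing $c$. Put $K=K_0+B$, and take $N\ge K+K_0+B$. Call a word \emph{$c$--free} if the first letter whose curve equals or crosses $c$, if there is one, has curve crossing $c$. Both $s_{j+1}\cdots s_m$ and $(s_{m+1}\cdots s_{j-1})^{-1}$ are $c_j$--free. So it suffices to show that
\[\d_c(c^*,w\beta)\le K\]
whenever $w$ is reduced and $c$--free, $\beta\in\A$, and $w\beta$ crosses $c$.

We induct on the length of $w$. Initial letters whose curves miss $c$ fix $c$ and $c^*$, and may be discarded. If nothing remains, the bound is $K_0$. Otherwise $w=sv$, where $s=T_e^{\pm N}$, the curve $e$ crosses $c$, and $v$ is $e$--free. If $v\beta$ misses $e$, then $\d_c(e,w\beta)\le2$. If it crosses $e$, induction gives $\d_e(c,w\beta)\ge N-K-K_0\ge B$, and so $\d_c(e,w\beta)\le B$ by \eqref{behrstock}. In both cases $\d_c(c^*,w\beta)\le K_0+B$.
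\end{proof}

Fix such an $N$ with $N\ge2(K+k_0+4)$. A lamination or weighted sum of curves is \emph{behind} $j$ if all of its leaves that cross $a_j$ are within $K+2$ of $g_{j-1}c_j^*$. It is \emph{ahead} of $j$ if they are within $K+2$ of $g_jc_j^*$. The extra $2$ ensures that projective limits of the currents in Lemma \ref{pingpong}, when they are laminations, are also behind or ahead.

The two reference curves are at distance at least $N$. So if $\alpha$ is behind $j$ and $\beta$ is ahead of $j$, then \eqref{lower} gives
\begin{equation}\label{cross}
i(\alpha,\beta)\ge2\,i(\alpha,a_j)\,i(\beta,a_j).
\end{equation}
Any curve $\gamma$ crossing $a_j$ is at distance at least $N/2$ from one of the reference curves. If $\alpha$ and $\beta$ also cross $a_j$, then \eqref{lower} therefore gives
\begin{equation}\label{between}
i(\gamma,a_j)\le\frac{i(\gamma,\alpha)}{i(\alpha,a_j)}+\frac{i(\gamma,\beta)}{i(\beta,a_j)}
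\qquad\text{for all curves }\gamma.
\end{equation}

\begin{lemma}\label{weights}
For each $D$ there is an $A$ with the following property. Suppose that a word is reduced and that $\beta\ne0$ is ahead of every index in $(m,n]$. For these indices set $x_j=i(\beta,a_j)$.
\begin{enumerate}
\item If $j\prec l$, then $x_j\ge2x_l$.
\item If $\ell_m(\beta)\ge A\ell_n(\beta)$, then there is a chain of $D$ indices in $(m,n]$ on which $x_j\ge\ell_m(\beta)/A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, we may assume that no index lies strictly between $j$ and $l$ in the order $\prec$. Then $c_j$ crosses $c_l$. Commuting letters, write $s_{j+1}\cdots s_{l-1}=uv$, where $v$ consists of the letters $\succ j$. Now $u$ fixes $c_j$ and $v$ fixes $c_l$, so $i(a_j,a_l)=i(c_j,c_l)\ge1$. The curve $a_j$ is a component of $g_j\Theta$, and so it is behind $l$. Apply \eqref{cross}.

For the second part, let $c\in\A$ and $m\le k\le n$. Since $g_{l-1}c=T_{a_l}^{\mp N}g_lc$, repeated use of \eqref{upper} gives
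\[i(g_kc,\beta)\le i(g_nc,\beta)+N\sum_{k<l\le n}i(c,c_l)\,x_l.\]
By the first part, the terms with a given curve $c_l$ decay geometrically. So there is a $C\ge1$, depending only on $\A$ and $N$, with
\[\ell_m(\beta)\le\ell_n(\beta)+C\max_lx_l\quad\text{and}\quad x_j\le\ell_n(\beta)+C\max_{l\succ j}x_l.\]
Take $A=2(2C)^D$. The first inequality provides $l_1$ with $x_{l_1}\ge\ell_m(\beta)/(2C)$. If $r<D$ and $x_{l_r}\ge\ell_m(\beta)/(2C)^r$, then $x_{l_r}\ge2\ell_n(\beta)$, and the second provides $l_{r+1}\succ l_r$ with $x_{l_{r+1}}\ge x_{l_r}/(2C)$.
\end{proof}

Inverting the word gives a mirror image of the lemma for currents that are behind.

Any $M$ indices contain a chain of length at least $M/|\A|$, and $g_n\Theta$ crosses every curve. So if $M$ indices $l\le n$ satisfy $l\succ j$, then
\begin{equation}\label{deep}
i(a_j,g_n\Theta)\ge2^{M/|\A|}.
\end{equation}
When $j$ is $\prec$--minimal in $(m,n]$, the curve $a_j$ is a component of $g_m\Theta$. Applying the lemma to such a $j$ at or below a long chain gives
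\begin{equation}\label{growth}
I(m,n)\ge2^{(n-m)/|\A|-1}.
\end{equation}

Thinness enters only through the next lemma. It provides one curve that is crossed heavily by the past and by every possible future.

\begin{lemma}\label{gate}
Consider a reduced $D$--thin word, and suppose $m<k$ and $I(m,k)\ge A\,i(\Theta,\Theta)$. There is an index $j\in(m,k]$ such that $\ell_m(a_j)\ge I(m,k)/A$ and
\[i(\beta,a_j)\ge\ell_k(\beta)/A\]
for every $n>k$ and every $\beta\ne0$ that is ahead of $(m,n]$ and satisfies $\ell_k(\beta)\ge A\ell_n(\beta)$.
\end{lemma}

\begin{proof}
The mirror image of Lemma \ref{weights}, applied to $g_m\Theta$, gives a chain of $D$ indices $b\in(m,k]$ with $\ell_m(a_b)\ge I(m,k)/A$. Let $j$ be its least element. Given $\beta$, Lemma \ref{weights} gives a chain of $D$ indices $l\in(k,n]$ with $i(\beta,a_l)\ge\ell_k(\beta)/A$. By thinness, $b\prec l$ for some $b$ and $l$ in these chains. Then $j\prec l$, and so $i(\beta,a_j)\ge i(\beta,a_l)$.
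\end{proof}

\begin{corollary}\label{aligned}
There is an $\epsilon>0$ such that $I(m,n)\ge\epsilon\,I(m,k)\,I(k,n)$ for all reduced $D$--thin words and all $m\le k\le n$.
\end{corollary}

\begin{proof}
If both $I(m,k)$ and $I(k,n)$ are at least $A\,i(\Theta,\Theta)$, apply Lemma \ref{gate} to $\beta=g_n\Theta$ and use \eqref{cross}. If, say, $I(m,k)$ is smaller than this, use the inequality $I(k,n)\le C_0I(m,k)I(m,n)$ from \eqref{basic}.
\end{proof}

The next proposition takes the place of Masur's criterion \cite{Mas}, which requires recurrence to the thick part of $\T(S)$.

\begin{proposition}\label{ergodic}
Given an infinite reduced $D$--thin word, let $\mathcal M$ be the set of nonzero $\eta\in\ML(S)$ that are ahead of every index and satisfy $\ell_k(\eta)\to0$. All elements of $\mathcal M$ are ergodic and proportional to one another.
\end{proposition}

\begin{proof}
For large $k$, let $b_k$ be the curve $a_j$ provided by Lemma \ref{gate} with $m=0$. Then $\ell(b_k)\ge I(0,k)/A\to\infty$. Let $\lambda\ne0$ be an accumulation point of $b_k/\ell(b_k)$.

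If $\eta\in\mathcal M$, then Lemma \ref{gate} and \eqref{basic} give
\[i(\eta,b_k)\,\ell(b_k)\ge\frac{\ell_k(\eta)\,I(0,k)}{A^2}\ge\frac{\ell(\eta)}{C_0A^2}.\]
Apply \eqref{between} to $\Theta$ and $\eta$, and divide by $\ell(b_k)$, to obtain
\[\frac{i(\gamma,b_k)}{\ell(b_k)}\le\frac{\ell(\gamma)}{\ell(b_k)^2}+\frac{C_0A^2}{\ell(\eta)}\,i(\gamma,\eta).\]
So $i(\gamma,\lambda)$ is bounded by a multiple of $i(\gamma,\eta)$. By Theorem \ref{walsh}, every ergodic $\eta\in\mathcal M$ is proportional to $\lambda$. This suffices, as the ergodic components of an element of $\mathcal M$ lie in $\mathcal M$.
\end{proof}

\subsection{The groups and their properties}

Let $G$ be a hyperbolic group, not virtually cyclic, acting properly and cocompactly on a CAT(0) cube complex $X$. Geodesics are taken in the $1$--skeleton. By passing to the essential core \cite{CS}, we assume that $X$ is \emph{essential}: each half-space contains vertices arbitrarily far from its hyperplane. Hyperbolicity provides a $D_0\ge2$ such that $X$ has no \emph{grid}, by which we mean two nested sequences of $D_0$ hyperplanes with every member of one crossing every member of the other; see \cite{Gen}.

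Let $\A$ be a twist system, with $N$ as above. Assign to each oriented edge $e$ a nonempty word $t(e)$ in which no curve is repeated. We assume that $t(e)$ depends only on the oriented hyperplane dual to $e$, that reversing $e$ inverts the mapping class $t(e)$, and that every curve of $\A$ is used. We call $t$ a \emph{labeling} if the following hold.
\begin{enumerate}
\item[(L1)] The curves in the labels of two crossing hyperplanes are disjoint and distinct.
\item[(L2)] The word read along any geodesic is reduced, and letters coming from disjoint hyperplanes are comparable.
\item[(L3)] There is a homomorphism $\phi:G\to\Mod(S)$ whose image permutes $\A$, whose kernel acts freely on $X$, and for which $t(ge)=\phi(g)t(e)\phi(g)^{-1}$ as mapping classes.
\end{enumerate}

Fix a vertex $o$, and let $w_p$ be the product of the labels along a path from $o$ to a vertex $p$. This is independent of the path, by (L1). By (L3), the formula $\rho(g)=w_{go}\phi(g)$ defines a homomorphism $G\to\Mod(S)$, and
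\[\rho(g)\,w_p=w_{gp}\,\phi(g),\qquad\text{so that}\qquad\rho(g)\,w_p\Theta=w_{gp}\Theta.\]

\begin{theorem}\label{labeling}
The homomorphism $\rho$ is injective and has irreducible image. There is an equivariant homeomorphism $\xi:\partial G\to\Lambda_{\rho(G)}$ taking distinct points to laminations that cross. If $g\in\ker\phi$ preserves a half-space, then $\rho(g)$ is reducible.
\end{theorem}

\begin{proof}
We first check that words read along geodesics are $D$--thin for $D=D_0|\A|$. A chain of $D$ letters contains $D_0$ letters with a common curve. Their hyperplanes are disjoint, by (L1), and so are nested. Suppose two chains have no comparable pair. By (L2), each hyperplane in one of the resulting nested sequences equals or crosses each hyperplane in the other. Equality is impossible, since a common member would be disjoint from the rest of its sequence. So we have a grid, a contradiction.

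\medskip\noindent\textbf{The boundary map.}
Let vertices $p_n$ converge to $x\in\partial X=\partial G$. After passing to a subsequence, geodesics from $o$ to $p_n$ converge to a ray $r$, and $w_{p_n}\Theta/\|w_{p_n}\|$ converges to a current $\mu$. By \eqref{growth}, $\mu$ has zero self-intersection, and so it is a lamination. It is ahead of every index of the word read along $r$. Corollary \ref{aligned} gives $\ell_k(\mu)\le1/(\epsilon I(0,k))$, which tends to zero. By Proposition \ref{ergodic}, $\mu$ is ergodic and depends only on $r$. In particular, it is the projective limit of $w_{r(k)}\Theta$.

Another ray $r'$ to $x$ stays a bounded distance from $r$. By \eqref{basic}, the functions $i(w_{r(k)}\Theta,\cdot)$ and $i(w_{r'(k)}\Theta,\cdot)$ agree up to a factor independent of $k$. So the two limits are proportional, by Theorem \ref{walsh}.

Thus $w_p\Theta$ has a projective limit $\xi(x)$ as $p\to x$ in any manner. It follows that $\xi$ is continuous and equivariant. Applying Corollary \ref{aligned} along a geodesic from $y$ to $x\ne y$ shows that $\xi(x)$ crosses $\xi(y)$. So $\xi$ is an embedding.

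\medskip\noindent\textbf{Injectivity.}
Suppose $\rho(g)=1$, so that $w_{go}\Theta=\Theta$. If $go\ne o$, then $\Theta$ is both behind and ahead of the first letter on a geodesic from $o$ to $go$. This is impossible, as $N>2K+4$. So $go=o$ and $\phi(g)=1$, and then $g=1$ by (L3).

\medskip\noindent\textbf{Irreducibility.}
Suppose a curve $\gamma$ has finite orbit. By cocompactness, $i(w_q\Theta,\gamma)$ is bounded over all vertices $q$. Consider a letter of $t(e)$, where $e$ runs from $p$ to $p'$. Let $a$ be the corresponding curve $a_j$, computed with $g_0=w_p$.

If $q$ lies on the same side of the hyperplane of $e$ as $p'$, then some geodesic from $p$ to $q$ begins with $e$. So $w_q\Theta$ is ahead of our letter. When $q$ is far from that hyperplane, the geodesic crosses many hyperplanes disjoint from it. By (L2) and \eqref{deep}, we can therefore make $i(w_q\Theta,a)$ arbitrarily large. On the other side, $w_q\Theta$ is behind our letter, and the same is true. Now \eqref{between} shows that $i(\gamma,a)=0$.

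Along any path from $o$ we have $g_j=T_{a_j}^{\pm N}g_{j-1}$. So every $g_j$ fixes $\gamma$, and $i(\gamma,c_j)=i(\gamma,a_j)=0$. This contradicts the fact that $\A$ fills. Hence $\rho(G)$ is irreducible, and it contains pseudo-Anosov elements \cite{Iva}.

If $\rho(g)$ is pseudo-Anosov, then $\rho(g)^n\Theta$ converges projectively to its attracting lamination, which therefore lies in $\xi(\partial G)$. So $\Lambda_{\rho(G)}$ is a nonempty closed invariant subset of $\xi(\partial G)$. The two sets are equal, as $G$ acts minimally on $\partial G$.

\medskip\noindent\textbf{Reducible elements.}
Suppose $g\in\ker\phi$ preserves a half-space, and let $e$ be an edge leaving it from a vertex $p$. A geodesic from $p$ to $gp$ crosses only hyperplanes that cross the hyperplane of $e$. By (L1), for any curve $c$ of $t(e)$ we have $\rho(g)w_pc=w_{gp}c=w_pc$.
\end{proof}

\subsection{Constructing the labelings}

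Plumbing annuli is a standard way to realize right-angled Artin groups in mapping class groups \cite{CLM}, and Bridson \cite{Bri} accommodates a finite extension by permuting copies of a surface. We combine these ideas, taking care that the curves fill and have partners.

\begin{proof}[Proof of Theorem \ref{cubulated}]
By Agol \cite{Ago} and Haglund--Wise \cite{HW}, there is a proper normal subgroup $H<G$ of finite index that acts freely on $X$, such that $X/H$ is special and its hyperplanes are two-sided and do not self-osculate. Call the $H$--orbit of a hyperplane its \emph{type}, and say that two types \emph{commute} if they contain crossing hyperplanes. Specialness gives the following.
\begin{enumerate}
\item[(S1)] No element of $H$ exchanges the sides of a hyperplane, and distinct edges at a vertex have distinct types.
\item[(S2)] Two edges at a vertex whose types commute span a square.
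\end{enumerate}
Call two types \emph{linked} if they are distinct and do not commute. Give the edges of a geodesic the partial order generated by the pairs with linked types, earlier edges being smaller.

By (S2), consecutive edges of commuting types can be exchanged. So two edges of the same type are separated by one of linked type, since otherwise a closest such pair could be made adjacent, contradicting (S1). Two incomparable edges can likewise be made adjacent, and they then span a square. Thus
\begin{equation}\label{order}
\text{edges of a geodesic that are dual to disjoint hyperplanes are comparable.}
\end{equation}

Any two hyperplanes are crossed by a common geodesic. Since $X$ is essential, each hyperplane begins nested sequences of arbitrary length. By \eqref{order}, each type is therefore linked to another. Moreover, the graph of linked types is connected: nested sequences taken from two different components would form a grid.

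\medskip\noindent\textbf{The curves.}
Let $F=G/H$, and let $\Omega$ be the finite set of $H$--orbits of half-spaces. Taking complements defines an involution $u\mapsto\bar u$ of $\Omega$ without fixed points. Take one circle $c_{f,u}$ for each $(f,u)\in F\times\Omega$. We call $c_{f,u}$ and $c_{f,\bar u}$ \emph{twins}, and we call two circles \emph{linked} if their types are. The diagonal action of $F$ is free on circles and on pairs of twins.

For each ordered pair of linked circles, create a crossing between them. Two twins then carry the same number $m>0$ of these crossings. Create $m$ further crossings between the twins, and arrange that along every circle twin crossings alternate with linked crossings. Orient the circles and give each crossing a sign. All of these choices can be made $F$--equivariantly, by making them on orbit representatives. We obtain a connected ribbon graph. Capping its boundary with disks gives a closed oriented surface $S$, on which $F$ acts preserving orientation.

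Around each disk, the two kinds of crossing alternate. No disk is a bigon, since no two circles are both twins and linked. So each disk has at least four sides, and the dual square complex is nonpositively curved. The circles are simple closed geodesics in it. They are therefore essential, are pairwise in minimal position, and fill $S$.

The twin of $c$ crosses $c$ and misses every other circle that misses $c$. So the circles are pairwise nonisotopic, and they form a twist system $\A$ with twins as partners. Since $F\ne1$, two of them are disjoint, and $S$ has genus at least two.

\medskip\noindent\textbf{The labels.}
If the edge $e$ leaves a half-space in the orbit $u$, set
\[t(e)=\prod_{f\in F}T_{c_{f,u}}^{N}T_{c_{f,\bar u}}^{-N}.\]
The factors for different $f$ commute, so reversing $e$ inverts $t(e)$. Crossing hyperplanes have distinct commuting types, which gives (L1). When two types are linked, every curve in one label crosses every curve in the other. So (L2) follows from \eqref{order} and the fact that edges of the same type are separated by one of linked type. For (L3), let $\phi$ be the composition $G\to F\to\Mod(S)$, whose kernel is $H$.

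Theorem \ref{labeling} now gives all but the last assertion. If every hyperplane has trivial stabilizer in $H$, then cutting $X/H$ successively along its hyperplanes builds $H$ from trivial groups by splittings over the trivial group, and $H$ is free. So if $G$ is not virtually free, a nontrivial element of the torsion free group $H$ preserves a half-space. Its image is reducible of infinite order, and convex cocompact groups contain no such elements \cite{FM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{circles}]
Suppose first that $S$ has genus two, and view it as a double cover of the sphere branched over six points. Five of these are the vertices of an embedded pentagon, whose sides lift to curves $c_i$, for $i\in\mathbb Z/5$. These curves fill, and $c_i$ crosses $c_{i\pm1}$ and misses $c_{i\pm2}$. Join an endpoint of the $i$th side to the sixth point by an arc whose interior misses the sides. This arc lifts to a partner for $c_i$, and so we have a twist system.

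Let $W$ be the right-angled Coxeter group with generators $r_i$, in which $r_i$ commutes with $r_{i\pm2}$. This is the reflection group of a right-angled hyperbolic pentagon, and its Davis complex $X$ is an essential square tiling of the plane. The kernel $G$ of $W\to(\mathbb Z/2)^5$ acts freely on $X$ and is a closed surface group.

Following the parity idea of Davis and Januszkiewicz \cite{DJ}, label the edge from $w$ to $wr_i$ by $T_{c_i}^N$ if $r_i$ occurs an even number of times in $w$, and by $T_{c_i}^{-N}$ otherwise. This depends only on the oriented hyperplane, and (L1) holds. In a geodesic word of $W$, two occurrences of a generator are separated by one that does not commute with it, and two incomparable letters can be made adjacent, where they span a square. This is (L2), and (L3) holds with $\phi$ trivial. The hyperplanes are lines with infinite stabilizers. Theorem \ref{labeling} now settles the case of genus two.

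Any other $S$ is a finite regular cover of the surface of genus two. The lifts of the elements of a finite index subgroup of $G$ form a subgroup of $\Mod(S)$, an extension by the deck group. Intersect it with a torsion free subgroup of finite index in $\Mod(S)$. The result projects isomorphically onto a finite index subgroup of $G$. Pulling back laminations is an equivariant embedding, and lifting preserves pseudo-Anosov and reducible elements. So this subgroup has the required properties.
\end{proof}

\section{Examples II: large powers}\label{powersection}

\begin{proof}[Proof of Theorem \ref{powers}]
For $s\in\{f^{\pm1},h^{\pm1}\}$, let $\lambda_s$ be the attracting lamination of the pseudo-Anosov part of $s$, and let $\sigma_s>1$ be its dilatation. Normalize so that $i(\lambda_s,\lambda_{s^{-1}})=1$. For every curve $\alpha$ we have
\begin{equation}\label{northsouth}
\sigma_s^{-n}s^n\alpha\to i(\alpha,\lambda_{s^{-1}})\,\lambda_s;
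\end{equation}
see the appendix of \cite{Iva}. This holds uniformly on compact subsets of $\ML(S)$. Indeed, if $\alpha_n\to\alpha$ and $\beta$ is a curve, then
\[i(\sigma_s^{-n}s^n\alpha_n,\beta)=i(\alpha_n,\sigma_s^{-n}s^{-n}\beta)\to i(\alpha,\lambda_{s^{-1}})\,i(\lambda_s,\beta).\]

The four laminations $\lambda_s$ cross pairwise. Each $\lambda_{f^{\pm1}}$ \emph{binds} with the other three, meaning that every nonzero lamination crosses one of the pair. These are open conditions, so they persist on small disjoint compact neighborhoods $U_s\subset\PML(S)$ of the $\lambda_s$. By \eqref{northsouth}, for all large $n$ and all $s'\ne s^{-1}$, the map $s^n$ takes $U_{s'}$ into $U_s$ and at least doubles $\ell$ there. So $G$ is free on $f^n$ and $h^n$.

Write $x\in\partial G$ as an infinite reduced word $s_1^ns_2^n\cdots$, and let $g_k=s_1^n\cdots s_k^n$. The compact sets $g_kU_{s_{k+1}}$ are nested. We claim that they meet in a single point $\xi(x)$. If the word ends in an infinite power of $h$ or $h^{-1}$, this follows from \eqref{northsouth}. So assume that $s_{k+1}=f^{\pm1}$ for an infinite set $J$ of indices $k\ge1$.

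Let $\mu$ lie in the intersection, and choose $\theta\in U_s$ with $s\ne s_1$. Then
\[\ell(g_k^{-1}\mu)\le2^{-k}\ell(\mu)\quad\text{and}\quad\ell(g_k^{-1}\theta)\ge2^k\ell(\theta).\]
For $k\in J$, the pair $g_k^{-1}(\theta,\mu)$ lies in $U_{s_k^{-1}}\times U_{s_{k+1}}$, a compact set of binding pairs. A curve $\gamma$ missing $\mu$ would thus satisfy
\[\ell(g_k^{-1}\gamma)\le C\,i(\gamma,\theta)/\ell(g_k^{-1}\theta)\to0,\]
which is absurd. So $\mu$ is filling.

Fix $X\in\T(S)$. By the same compactness, the Teichm\"uller geodesic determined by $\theta$ and $\mu$ passes within a bounded distance of $g_kX$ for every $k\in J$. These points exit the end on which $\mu$ becomes short. By Masur's criterion \cite{Mas}, $\mu$ is uniquely ergodic. Any other point $\mu'$ of the intersection satisfies $i(\mu,\mu')\le C_04^{-k}\ell(\mu)\ell(\mu')$ for all $k$, and so equals $\mu$ projectively. This proves the claim.

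The map $\xi$ is equivariant by construction. It is continuous because the nested sets shrink to points, and it is injective because the $U_s$ are disjoint.

An element not conjugate to a power of $h^n$ is conjugate to a cyclically reduced word $g$ involving $f$. Then $g$ scales the filling lamination $\xi(ggg\cdots)$ by a factor greater than one. So no power of $g$ fixes a curve, and $g$ is pseudo-Anosov with this attracting lamination. As in Theorem \ref{labeling}, minimality of the action on $\partial G$ gives $\xi(\partial G)=\Lambda_G$.
\end{proof}

\end{document}
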